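\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title[Knot surgered cusp neighborhoods]
{Knot surgered cusp neighborhoods without 1-handles or without 3-handles, but not without both}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_K$ be the result of knot surgery on the cusp neighborhood along a nontrivial two-bridge knot $K$. We show that $C_K$ has a handle decomposition without 1-handles and another one without 3-handles, but none without both. Hence the 1-handles and the 3-handles of a compact simply connected 4-manifold can be removable separately and yet not simultaneously.
\end{abstract}

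\maketitle

\section{Introduction}\label{Intro}
A basic question in $4$-dimensional topology is how an exotic smooth structure shows itself in a handle decomposition. The simplest decompositions are those with no handles of odd index, and it is well known that an exotic $S^4$ or $\mathbb{CP}^2$ cannot have one. Problem 4.18 of Kirby's list \cite{Kirby} consists of the following two questions.

\begin{problem}\label{problem:1}
Let $X$ be a closed simply connected 4-manifold. Can $X$ be built with no 1-handles? Can it be built with neither 1-handles nor 3-handles?
\end{problem}

A closed 4-manifold with no 1-handles can be turned upside down, and it then has no 3-handles. The difference between the two questions is therefore the closed case of the following one.

\begin{problem}\label{problem:2}
Suppose that a compact 4-manifold has a handle decomposition without 1-handles and another one without 3-handles. Does it have one without both?
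\end{problem}

Let $C$ be the cusp neighborhood, which is obtained from the 4-ball by attaching one $0$-framed 2-handle along the right-handed trefoil. For a knot $K$ in $S^3$, let $C_K$ be the result of the Fintushel--Stern knot surgery \cite{FS} on a regular fiber of $C$ (see Section~\ref{KS}). Our main result answers Problem~\ref{problem:2} in the negative.

\begin{thm}\label{thm:1}
Let $K$ be a nontrivial two-bridge knot.
\begin{enumerate}
\item $C_K$ has a handle decomposition consisting of one 0-handle, two 2-handles and one 3-handle.
\item $C_K$ has a handle decomposition consisting of one 0-handle, one 1-handle and two 2-handles.
\item Every handle decomposition of $C_K$ contains a 1-handle or a 3-handle.
\end{enumerate}
Moreover, the manifolds $C_K$ are all homeomorphic to $C$, and they represent infinitely many diffeomorphism types.
\end{thm}

We know of no earlier example with these properties. The manifolds $C_K$ have nonempty boundary, and we do not settle Problem~\ref{problem:1} itself. Their second Betti number is $1$, which is the least possible value unless there is an exotic 4-ball. Indeed, a counterexample to Problem~\ref{problem:2} with nonempty connected boundary and $b_2=0$ is contractible. By an argument of Casson (see the remarks on Problem 4.18 in \cite{Kirby}) and geometrization, a compact contractible 4-manifold without 1-handles has boundary $S^3$.

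We recall some related results. Harer, Kas and Kirby \cite{HKK} and Gompf \cite{Gompf} expected that the elliptic surfaces $E(1)_{2,3}$ and, more generally, $E(n)_{p,q}$ need handles of odd index. Yasui \cite{Yasui} removed the 1-handles for several pairs $(p,q)$. Akbulut \cite{Akbulut2,Akbulut3} removed both the 1- and the 3-handles from $E(1)_{2,3}$ and from infinitely many knot surgered manifolds $E(1)_K$. Tange \cite{Tange} removed the 1-handles of $E(n)_K$ when $K$ has bridge number at most $9n$. Using Lefschetz fibrations, Monden and Yabuguchi \cite{MY} removed the 1- and 3-handles of $E(n)_K$ for the $(2,2h+1)$-torus knots, and Lee and Yun \cite{LY} did so for all fibered two-bridge knots; see also \cite{Baykur}. Theorem~\ref{thm:1} shows that for these same knots, either half of the cancellation can be carried out inside the cusp neighborhood, while the two halves cannot be carried out there together.

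Akbulut \cite{Akbulut1} was the first to draw a knot surgered cusp neighborhood and to show that it is exotic. Canceling the 1-handle of a meridian against a vanishing cycle is the method of \cite{Akbulut2,Tange}, and the use of the monodromy of a cusp to exchange directions in the fiber is classical (see, for example, \cite{Gompf}). A direct application of that method to a two-bridge knot needs three vanishing cycles, and a cusp has only two. The new step in this paper is to turn the 2-handle of the relator of the knot group into the missing canceling handle. We do this by moving one vanishing cycle to the far side of the other through the interior of the knot exterior. Since the argument is local, it has the following consequence.

\begin{cor}\label{cor:1}
Let $X$ be any 4-manifold obtained from $C$ by attaching handles of index at least $2$, for example a Gompf nucleus \cite{Gompf}. For every two-bridge knot $K$, the knot surgered manifold $X_K=(X-\Int C)\cup C_K$ has a handle decomposition without 1-handles.
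\end{cor}

The paper is organized as follows. Section~\ref{Cusp} collects facts on the cusp neighborhood, and Section~\ref{Moves} describes the handle moves that we use. In Section~\ref{KS} we define $C_K$ and compare it with $C$. Theorem~\ref{thm:1} is proved in Section~\ref{Proof}.

\section{Basics of the cusp neighborhood}\label{Cusp}
All manifolds are smooth, compact and oriented, and handle decompositions are built on the empty set unless stated otherwise. Our reference for handlebodies and Lefschetz fibrations is \cite{GS}.

Write $S^1=\mathbb{R}/2\pi\mathbb{Z}=I_+\cup I_-$, where $I_+=[-\pi/2,\pi/2]$ and $I_-=[\pi/2,3\pi/2]$. We use coordinates $(\theta,y)$ on $T^2=S^1\times S^1$ and set
\[
a=S^1\times\{0\},\qquad b=\{0\}\times S^1 .
\]
The right-handed Dehn twist about a curve $v$ is denoted by $t_v$. The braid relation $t_at_bt_a=t_bt_at_b$ gives
\begin{equation}\label{eq:braid}
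t_b^{\epsilon}t_a^{\epsilon}(b)=a\qquad(\epsilon=\pm1)
\end{equation}
as isotopy classes of unoriented curves.

Fix distinct points $z_a,z_b\in\partial D^2$. The \textit{cusp neighborhood} is
\[
C=(T^2\times D^2)\cup h_a\cup h_b ,
\]
where the 2-handles $h_a$ and $h_b$ are attached along $a\times\{z_a\}$ and $b\times\{z_b\}$ with framing $-1$ relative to the fibers $T^2\times\{z\}$. It is the total space of a genus-one Lefschetz fibration over the disk with vanishing cycles $a$ and $b$. It is also the $0$-trace of the right-handed trefoil. The boundary $\partial C$ is a torus bundle over the circle whose monodromy has trace $1$, and $H_1(\partial C)\cong\mathbb{Z}$.

The elliptic surface $E(2)$ has global monodromy $(t_bt_a)^{12}$. Hence $E(2)=C\cup Z$, where $Z$ is a simply connected Lefschetz fibration over the disk with $22$ singular fibers. We need the following two theorems.

\begin{thm}[Kas, Moishezon; see {\cite[Section 8.1]{GS}}]\label{thm:KM}
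A relatively minimal genus-one Lefschetz fibration over $S^2$ with $24$ critical points is isomorphic to $E(2)$.
\end{thm}

\begin{thm}[Gabai {\cite[Corollary 8.23]{Gabai}}]\label{thm:Gabai}
If the $0$-surgery on a knot $J$ in $S^3$ is orientation preservingly diffeomorphic to $\partial C$, then $J$ is the right-handed trefoil.
\end{thm}

\section{Handle moves}\label{Moves}
This section records three standard facts in the form in which they will be used.

\subsection{Surgery on a curve in a fiber}\label{twist}
Let $v$ be a simple closed curve in $T^2$ and let $U_v$ be a thin annular neighborhood of $v$. Let $R$ be obtained from $T^2\times[0,1]$ by surgery on $v\times\{1/2\}$ with framing $-1$ relative to the fiber, performed inside $U_v\times(1/3,2/3)$. Then there is a diffeomorphism
\[
\psi:T^2\times[0,1]\longrightarrow R
\]
with the following properties.
\begin{itemize}
\item $\psi$ is the identity on $T^2\times[0,1/3]$ and on $(T^2-U_v)\times[0,1]$.
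\item $\psi=t_v^{\epsilon}\times\mathrm{id}$ on $T^2\times[2/3,1]$.
\item $\psi(v\times\{1/2\})$ is the core of the surgery solid torus, that is, the belt circle of the corresponding 2-handle.
\end{itemize}
The sign $\epsilon=\pm1$ depends on the orientation of $T^2\times[0,1]$ but not on $v$.

\subsection{Eyeglasses}\label{eyeglass}
An \textit{eyeglass} in a 3-manifold is an embedded graph $\ell\cup\alpha\cup\ell'$, where $\ell$ and $\ell'$ are disjoint circles and $\alpha$ is an arc joining them and not tangent to them. A \textit{band sum} of the eyeglass is a knot obtained by joining $\ell$ and $\ell'$ with a thin band whose core is $\alpha$. The band may be twisted in any way.

An isotopy of eyeglasses extends to an ambient isotopy, so it carries every band sum of the first eyeglass to some band sum of the last one. Suppose that $\ell'$ bounds a disk $\Delta$ whose interior misses the eyeglass. Then every band sum is isotopic to $\ell$, by an isotopy supported in a small neighborhood of $\alpha\cup\Delta$.

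\subsection{Canceling several pairs}\label{cancel}
Let $x_1,\dots,x_m$ be some of the 1-handles of a 4-dimensional 1-handlebody, and attach 2-handles $k_1,\dots,k_m$ to it. Suppose that the attaching circle of $k_i$ meets the belt sphere of $x_i$ transversely in one point and misses the belt sphere of $x_j$ for $j>i$. Then all the pairs $(x_i,k_i)$ cancel, whatever the framings are. Indeed, we may cancel $(x_1,k_1)$ first. The slides over $k_1$ that this requires do not change the intersections with the belt spheres of $x_2,\dots,x_m$, and we continue by induction.

\section{Knot surgered cusp neighborhoods}\label{KS}
Let $M$ be the exterior of a knot $K$ in $S^3$. Identify $\partial M$ with $S^1\times\partial D^2$ so that the circles $S^1\times\{z\}$ are meridians and the circles $\{y\}\times\partial D^2$ are null-homologous longitudes. Then $S^1\times\partial M=T^2\times\partial D^2$, and we define
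\[
C_K=(S^1\times M)\cup h_a\cup h_b .
\]
Thus $h_a$ is attached along the $S^1$-factor and $h_b$ along a meridian of $K$. We have $\partial C_K=\partial C$, and $C_K=C$ when $K$ is the unknot. The manifold $C_K$ is simply connected and has Euler characteristic $2$.

The union $C_K\cup Z$ is a knot surgered elliptic surface $E(2)_K$. Let $\Delta_K$ denote the symmetrized Alexander polynomial of $K$, normalized by $\Delta_K(1)=1$.

\begin{thm}[\cite{FS}]\label{thm:FS}
A manifold obtained by knot surgery along $K$ on a regular fiber $F$ of $E(2)$ is homeomorphic to $E(2)$. Its Seiberg--Witten invariant is $\pm\Delta_K(t^2)$, where $t$ is the element of the group ring given by $[F]$.
\end{thm}

The next lemma is a standard consequence (compare \cite{Akbulut1}). We include the proof because we need it for diffeomorphisms that are not assumed to fix the boundary.

\begin{lem}\label{lem:exotic}
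For every knot $K$, the manifold $C_K$ is homeomorphic to $C$. If $C_K$ is diffeomorphic to $C_{K'}$, then $\Delta_K=\Delta_{K'}$.
\end{lem}
\begin{proof}
Both $H_2(C)$ and $H_2(C_K)$ are infinite cyclic and generated by a fiber of the boundary. So the intersection forms vanish, and there is an isometry between them compatible with the identity map of $\partial C$. The manifolds $E(2)$ and $E(2)_K$ are spin, and $Z$ has only one spin structure. Hence $C$ and $C_K$ induce the same spin structure on $\partial C$. Under these conditions the identity of $\partial C$ extends to a homeomorphism, by \cite[Theorem 0.7 and Proposition 0.8]{Boyer}.

Let $f:C_K\to C_{K'}$ be a diffeomorphism and let $\varphi$ be its restriction to $\partial C$. Since $H_1(\partial C)\cong\mathbb{Z}$, the map $\varphi$ preserves the fiber subgroup of $\pi_1(\partial C)$. By \cite{Waldhausen}, we may assume after an isotopy that $\varphi$ takes fibers to fibers. Let $\eta=\pm1$ be its degree on the base, let $Q\in GL_2(\mathbb{Z})$ be its action on the fiber, and let $L$ be the monodromy. Then $QLQ^{-1}=L^{\eta}$. As $L$ is conjugate over $\mathbb{R}$ to a rotation through $\pi/3$, this forces $\det Q=\eta$. Therefore $\varphi$ and $f$ preserve orientations.

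It follows that $X=C\cup_{\varphi}Z$ carries a relatively minimal genus-one Lefschetz fibration with $24$ critical points. It is isomorphic to $E(2)$ by Theorem~\ref{thm:KM}. The map $f$ and the identity of $Z$ give a diffeomorphism
\[
E(2)_K=C_K\cup Z\longrightarrow C_{K'}\cup_{\varphi}Z=X_{K'}
\]
which preserves the fiber class up to sign. Theorem~\ref{thm:FS} now gives $\Delta_K=\Delta_{K'}$.
\end{proof}

For a two-bridge knot we use the following description of $M$.

\begin{lem}\label{lem:heegaard}
The exterior $M$ of a two-bridge knot $K$ is obtained from a genus-two handlebody $H$ by attaching a 2-handle along a curve $r$ in $\Sigma=\partial H$. There are disjoint curves $m_1,m_2$ in $\Sigma-r$ and disjoint disks $D_1,D_2$ cutting $H$ into a ball, such that the following hold.
\begin{enumerate}
\item Each $m_i$ is a meridian of $K$. It meets $\partial D_i$ transversely in one point and misses the other disk.
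\item The curves $m_1,m_2,r$ cut $\Sigma$ into two pairs of pants $P$ and $P'$, each bounded by one copy of each of the three curves.
\end{enumerate}
\end{lem}
\begin{proof}
A bridge sphere cuts $K$ into two lower arcs and two upper arcs. Let $H$ be the exterior of the lower arcs in the lower ball, let $m_1,m_2$ be their meridians, and let $D_1,D_2$ be their bridge disks. Let $r$ bound the disk in the upper ball that separates the upper arcs. Up to a collar, the exterior of the upper arcs is a 2-handle attached along $r$. Since $K$ is connected, each upper arc joins an end of the first lower arc to an end of the second. This gives (2).
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{Proof}
The theorem follows from the next two lemmas, in which $K$ is a two-bridge knot.

\begin{lem}\label{lem:no1}
$C_K$ is obtained from the 4-ball by attaching two 2-handles and one 3-handle.
\end{lem}

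\begin{lem}\label{lem:no3}
$C_K$ is obtained from the 4-ball by attaching one 1-handle and two 2-handles.
\end{lem}

We first deduce the theorem and its corollary, and then prove the lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Parts (1) and (2) are Lemmas~\ref{lem:no1} and~\ref{lem:no3}. Suppose that $C_K$ has a handle decomposition without 1- and 3-handles. There is only one 0-handle, since $C_K$ is connected. The union of the 0-handle and the 2-handles has connected boundary and $\partial C_K\neq\emptyset$, so there is no 4-handle. The Euler characteristic shows that there is exactly one 2-handle. Its framing is $0$ because $H_1(\partial C_K)\cong\mathbb{Z}$. By Theorem~\ref{thm:Gabai} it is attached along the right-handed trefoil, so $C_K$ is diffeomorphic to $C$.

Lemma~\ref{lem:exotic} then gives $\Delta_K=1$. This is impossible: the double branched cover of a nontrivial two-bridge knot is a lens space other than $S^3$, so $|\Delta_K(-1)|>1$. This proves (3).

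The last assertion follows from Lemma~\ref{lem:exotic}, since the $(2,2h+1)$-torus knots are two-bridge knots with distinct Alexander polynomials.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:1}]
Attach the handles of $X-\Int C$ to the handlebody of Lemma~\ref{lem:no1}.
\end{proof}

In the rest of the section we use the notation of Lemma~\ref{lem:heegaard}.

\begin{proof}[Proof of Lemma~\ref{lem:no1}]
Parametrize an arc of $\partial D^2$ by $[1,4]$ so that $z_a=2$ and $z_b=3$. Let $N=S^1\times[1,4]$ be the corresponding meridional annulus in $\partial M$, with coordinates $(y,z)$. After an isotopy of the decomposition in Lemma~\ref{lem:heegaard}, we may assume that $N$ is a neighborhood of $m_2=S^1\times\{3\}$ in $\Sigma-(m_1\cup r)$. We name the pairs of pants so that $S^1\times[1,3]\subset P$.

The handles $h_a$ and $h_b$ are now attached to $S^1\times H$ along the curves
\[
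S^1\times\{q\}\quad\text{and}\quad\{0\}\times m_2
\]
in $S^1\times\Sigma$, where $q=(0,2)\in N$. The framing of $h_a$ differs by one from the product framing. Put
\[
W=(S^1\times H)\cup h_a\cup h_b ,
\]
and fix $\theta_0=\pi/4$ and $y_0=\pi$. The product of $S^1$ with the 2-handle of $M$ consists of a 2-handle $h_r$, attached along $\{\theta_0\}\times r$, and a 3-handle. Hence
\begin{equation}\label{eq:CK}
C_K=W\cup h_r\cup(\text{one 3-handle}).
\end{equation}
We shall isotope attaching circles until $h_r$, $h_b$ and $h_a$ cancel the three 1-handles of $S^1\times H$. The framing of $h_r$ plays no role, and the 3-handle is carried along by all the isotopies.

Let $\mu=S^1\times\{1\}\subset N$. The curves $m_1,\mu,r$ bound a pair of pants $P_0\subset P$ which misses $q$ and $m_2$. Choose an arc $\alpha_0$ in $P_0$ from $m_1$ to the point $(y_0,1)$ of $\mu$. Then $r$ is isotopic in $P_0$ to the band sum of $m_1$ and $\mu$ along $\alpha_0$. So $h_r$ is attached along a band sum of the eyeglass
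\[
G_0=\{\theta_0\}\times(m_1\cup\alpha_0\cup\mu)\subset\partial W .
\]

\medskip
\noindent\textit{Step 1: passing the loop $\mu$ across the two vanishing cycles.}
Let $R\subset\partial W$ be obtained from $S^1\times N=T^2\times[1,4]$ by the surgeries on $a\times\{2\}$ and $b\times\{3\}$. It meets $G_0$ only in the loop $\{\theta_0\}\times\mu\subset T^2\times\{1\}$. Applying Section~\ref{twist} twice, we obtain a diffeomorphism $\Psi:T^2\times[1,4]\to R$ which is the identity on $T^2\times\{1\}$ and equals $t_b^{\epsilon}t_a^{\epsilon}$ on $T^2\times\{4\}$. The point $p=(\theta_0,y_0)$ lies outside the thin annuli $U_a$ and $U_b$, so $\Psi$ is also the identity on $\{p\}\times[1,4]$.

Use the product structure given by $\Psi$ to move the loop from level $1$ to level $4$, and let the arc of the eyeglass grow along $\{p\}\times[1,4]$. The loop arrives as a curve in $T^2\times\{4\}$ that passes through $p$. By \eqref{eq:braid}, it is isotopic in that torus to $S^1\times\{y_0\}$. After composing with translations of the torus, this last isotopy can be taken to fix $p$. Therefore $G_0$ is isotopic in $\partial W$ to
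\[
G_1=\bigl(\{\theta_0\}\times(m_1\cup\alpha)\bigr)\cup\bigl(S^1\times\{q'\}\bigr),
\]
where
\[
\alpha=\alpha_0\cup(\{y_0\}\times[1,4]),\qquad q'=(y_0,4)\in P' .
\]
The arc $\alpha$ starts on $m_1$, runs through $P$, crosses $m_2$ once and ends at $q'$.

\medskip
\noindent\textit{Step 2: moving $h_a$ to the other side of $h_b$.}
Cutting $\Sigma$ along $m_1\cup m_2$ gives the four-holed sphere $P\cup_rP'$. In this surface, $\alpha$ becomes an arc joining two different boundary components, together with a disjoint arc from a third boundary component to the interior point $q'$. These arcs do not disconnect the surface. Hence $\Sigma-(m_1\cup m_2\cup\alpha)$ is connected.

Choose a small disk $\Delta\subset\Sigma-(m_1\cup m_2)$ which meets $\alpha$ only at $q'\in\partial\Delta$, where $\alpha$ is transverse to $\partial\Delta$. Choose a point $q''\in\Int\Delta$ off $\partial D_1\cup\partial D_2$. There is an isotopy of $\Sigma$ which carries $q$ to $q''$ and is supported away from $m_1\cup m_2\cup\alpha$. Its product with the identity of $S^1$ is an isotopy of $\partial(S^1\times H)$. This isotopy fixes neighborhoods of $G_1$ and of the attaching circle of $h_b$, and it preserves the product framing of the circles $S^1\times\{\mathrm{pt}\}$.

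We may thus assume that $h_a$ is attached along $S^1\times\{q''\}$, with framing differing by one from the product framing, while $h_b$ and $G_1$ are unchanged. Note that the path from $q$ to $q''$ must cross $r$. The move is possible only because Step 1 has taken $h_r$ away from that curve.

\medskip
\noindent\textit{Step 3: sliding the loop over $h_a$.}
The surgery on $S^1\times\{q''\}$ turns $S^1\times\Delta$ into a solid torus $V\subset\partial W$. The two curves
\[
S^1\times\{q'\}\quad\text{and}\quad\{\theta_0\}\times\partial\Delta
\]
lie on $\partial V$ and pass through the point $p'=(\theta_0,q')$. The meridian of $V$ is homologous in $\partial V$ to their sum or their difference, so each of them has intersection number $\pm1$ with it. Hence each is isotopic in $\partial V$, fixing $p'$, to a section of $V\cong S^1\times D^2\to S^1$. Linear interpolation in $D^2$ is an isotopy between these two sections which fixes $p'$. The remaining part $\{\theta_0\}\times(m_1\cup\alpha)$ of $G_1$ meets $V$ only at $p'$. Therefore $G_1$ is isotopic in $\partial W$ to
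\[
G_2=\{\theta_0\}\times(m_1\cup\alpha\cup\partial\Delta),
\]
and we may assume that $h_r$ is attached along a band sum of $G_2$.

\medskip
\noindent\textit{Step 4: canceling the 1-handles.}
The attaching circles of $h_r$, $h_b$ and $h_a$ now form a link in $S^1\times\Sigma$. In this 3-manifold, the loop $\{\theta_0\}\times\partial\Delta$ bounds the disk $\{\theta_0\}\times\Delta$, whose interior misses $G_2$. By Section~\ref{eyeglass}, an ambient isotopy supported near $\{\theta_0\}\times(\alpha\cup\Delta)$ takes the attaching circle of $h_r$ to $\{\theta_0\}\times m_1$. It does not move the attaching circle of $h_b$, because $\theta_0\neq0$. It does move the attaching circle of $h_a$, but only inside $(\Int I_+)\times\Sigma$.

Write $H=B\cup\nu D_1\cup\nu D_2$, where $\nu D_i$ is a thin neighborhood of $D_i$ and $B$ is a ball containing $q''$. Then $S^1\times H$ consists of the 0-handle $I_+\times B$, the three 1-handles
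\[
x_1=I_+\times\nu D_1,\qquad x_2=I_+\times\nu D_2,\qquad x_3=I_-\times B,
\]
and the two 2-handles $I_-\times\nu D_1$ and $I_-\times\nu D_2$. The attaching circles of $h_r,h_b,h_a$ miss these two 2-handles, so we may attach $h_r,h_b,h_a$ first.

The belt spheres of $x_1,x_2,x_3$ are $\partial(I_+\times D_1)$, $\partial(I_+\times D_2)$ and $\{\pi\}\times\partial B$. By Lemma~\ref{lem:heegaard}~(1), the numbers of points in which the attaching circles meet them are
\[
\begin{array}{c|ccc}
 & x_1 & x_2 & x_3\\ \hline
h_r & 1 & 0 & 0\\
h_b & 0 & 1 & 0\\
h_a & * & * & 1
\end{array}
\]
where $*$ denotes an unspecified number. By Section~\ref{cancel}, all three pairs cancel. What is left of \eqref{eq:CK} is the 0-handle, the two 2-handles $I_-\times\nu D_i$ and the 3-handle.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:no3}]
We first write $C_K$ as $C$ with handles attached. A collar in $M$ of the annulus $N$ above has the form $S^1\times E$, where $E$ is a disk. The union $(T^2\times E)\cup h_a\cup h_b$ is a copy of $C$. The closure of its complement in $C_K$ is a copy of $S^1\times M$. Thus
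\[
C_K=C\cup_{S^1\times A}(S^1\times M),
\]
where $A=S^1\times[0,1]\subset\partial M$ is a meridional annulus. Here $S^1\times A=T^2\times[0,1]$ is identified with the union of the fibers over an arc of $\partial E-\{z_a,z_b\}$.

Slide this family of fibers in $\partial C$ toward $z_b$ and stretch it across $h_b$. After this isotopy, the gluing map is the map $\psi$ of Section~\ref{twist} for $v=b$. In particular, the belt circle of $h_b$ is $\psi(b\times\{1/2\})$. We take $U_b$ inside $\{|\theta|<\pi/8\}$.

Isotope the decomposition in Lemma~\ref{lem:heegaard} so that the closure $A'$ of $\partial M-A$ is a thin neighborhood of $m_1$ and $m_2=S^1\times\{1/2\}\subset A$. The 2-handle of $M$ meets $\partial M$ in two disks $d_0$ and $d_1$, which lie on opposite sides of $m_2$ in $A$ by Lemma~\ref{lem:heegaard}~(2). We may take them to be small disks centered at $(0,1/6)$ and $(0,5/6)$.

Cutting $H$ along $D_2$ gives a solid torus in which $m_1$ is a longitude. So $M$ is built from $A'\times[0,1]$ by attaching the 1-handle $\nu D_2$ and then the 2-handle along $r$. Turned upside down, $M$ is built from $A\times[0,1]$ by attaching a 1-handle $e_1$ with feet $d_0,d_1$ and then a 2-handle $e_2$ along $\partial D_2$. Consequently, $C_K$ is obtained from $C$ by attaching, in this order,
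\begin{itemize}
\item the 1-handle $\tau=I_-\times e_1$,
\item the 2-handles $c=I_+\times e_1$ and $\rho=I_-\times e_2$,
\item the 3-handle $I_+\times e_2$.
\end{itemize}

The attaching regions of $\tau$, $c$ and $\rho$ meet $\partial C$ inside the image under $\psi$ of $(I_-\times A)\cup(S^1\times(d_0\cup d_1))$. This image is disjoint from $h_b$, so we may attach $h_b$ after these three handles. The attaching sphere $\partial(I_+\times D_2)$ of the 3-handle meets the belt circle $\psi(\{0\}\times m_2)$ of $h_b$ transversely in one point. Hence the 3-handle cancels $h_b$, and
\begin{equation}\label{eq:no3}
C_K\cong(T^2\times E)\cup h_a\cup\tau\cup c\cup\rho .
\end{equation}

It remains to cancel two 1-handles. Let $T_0$ be a regular neighborhood of $a\cup b$ in $T^2$ whose interior contains $U_b$. Then $T^2\times E$ is obtained from $T_0\times E$ by attaching one 2-handle. The manifold $T_0\times E$ has one 0-handle and two 1-handles $x_a$ and $x_b$, which come from the bands of $T_0$ along $a$ and $b$. We choose the cocores of these bands at $\theta=\pi/4$ and at $y=\pi$, respectively. Since $d_0$ and $d_1$ are small, the handles $h_a$, $\tau$ and $c$ can be attached directly to $T_0\times E$.

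The attaching circle of $h_a$ runs once over $x_a$ and does not run over $x_b$. Apart from two arcs on $\tau$, the attaching circle of $c$ consists of the arc $I_+\times\{0\}$ in one fiber and the arc $t_b^{\epsilon}(I_+\times\{0\})$ in another fiber. The first arc misses the circle $\{y=\pi\}$, and the second crosses it once. Hence $c$ runs exactly once over $x_b$.

By Section~\ref{cancel}, the pairs $(x_a,h_a)$ and $(x_b,c)$ cancel. What is left of \eqref{eq:no3} is the 0-handle, the 1-handle $\tau$, the 2-handle of $T^2\times E$ and the 2-handle $\rho$.
\end{proof}

\end{document}
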